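\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Cut}{Cut}

\title[Triangulations of cut polytopes]{Triangulations of Cut Polytopes of Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cut ideal of a graph is generated by quadrics exactly when the graph has no $K_4$ minor. Whether it then has a quadratic Gr\"obner basis has only recently been decided for cycles and ring graphs. We construct such a basis for every graph that becomes a forest after deleting one vertex. As a consequence, the cut polytope of a $K_4$-minor-free graph has a regular unimodular flag triangulation unless the graph contains one particular nine-vertex graph as an induced minor. That case is left open. Without the flag condition no exception is needed: we show that the cut polytope of every graph of treewidth at most three has a regular unimodular triangulation.
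\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Sturmfels and Sullivant \cite{SS} associated a toric ideal to the cuts of a graph $G=(V,E)$. All graphs considered here are simple and connected, with at least one edge, unless stated otherwise. For $S\subseteq V$, let $\delta(S)\in\{0,1\}^E$ be the indicator vector of the edges with exactly one endpoint in $S$. We call these vectors the \emph{cuts} of $G$. Their convex hull is the \emph{cut polytope} $\Cut(G)$. Let $R_G$ be the polynomial ring over a field with one variable $q_x$ for each cut $x$. The \emph{cut ideal} $I_G\subseteq R_G$ is the kernel of the monomial map
\[
q_x\longmapsto \prod_{e\in E}s_e^{x_e}\,t_e^{1-x_e}.
\]
Cut polytopes are basic objects of combinatorial optimization \cite{BM}. Cut ideals include the ideals of binary graph models and of binary Jukes--Cantor models in algebraic statistics \cite{SS}.

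Squarefree initial ideals of $I_G$ correspond to regular triangulations of $\Cut(G)$ that are unimodular with respect to the lattice affinely spanned by the cuts. The generators of the initial ideal are the minimal non-faces \cite[Chapter~8]{Sturmfels}. In particular, a quadratic squarefree initial ideal corresponds to a \emph{flag} triangulation.

Engstr\"om \cite{Engstrom} proved the conjecture of Sturmfels and Sullivant that $I_G$ is generated by quadrics if and only if $G$ has no $K_4$ minor. This leads to the question studied here:
\begin{center}
\emph{Does $I_G$ have a quadratic Gr\"obner basis whenever $G$ has no $K_4$ minor?}
\end{center}
The analogous question for toric ideals of matroids was recently answered in the negative \cite{BCLLM,DFMR}. For cut ideals, Shibata \cite{Shibata} gave a positive answer for graphs with neither a $K_4$ nor a $C_5$ minor. Nagel and Petrovi\'c \cite{NP} stated one for \emph{ring graphs}, which are glued from trees and cycles along vertices and edges. Their argument for cycles rested on a claim that Sakamoto \cite{Sakamoto} showed to be false, and Sakamoto treated cycles of length at most seven. The case of all cycles, and with it the case of ring graphs, was completed by Ohsugi \cite{Ohsugi26} in September 2026. To our knowledge these are the most general results available. They do not cover, for instance, two vertices joined by three long paths.

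Our approach is modelled on the work of Juhnke-Kubitzke, Solus and Venturello \cite{JSV} on cosmological polytopes. They attach binomials to paths and cycles of a graph, choose a term order that fixes their leading terms, and read off a triangulation from the resulting forbidden configurations. For trees they build the term order outward from a root. We follow this plan for an \emph{apex forest}, that is, a graph with a vertex whose deletion leaves a forest. We open the graph into a rooted tree, and our binomials are attached to subtrees. The new ingredient is that each vertex of the tree carries its own order on the cuts.

\begin{thmx}[Theorem~\ref{thm: gb}]
\label{thm: A}
The cut ideal of an apex forest has an explicit Gr\"obner basis consisting of quadrics with squarefree leading terms.
\end{thmx}

Cycles are apex forests, so this contains the main theorem of \cite{Ohsugi26}, with a different proof. It also applies to any number of paths, of any lengths, joining two vertices.

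Let $N$ be the graph obtained from a triangle by replacing each edge with two paths of length two. It has nine vertices and twelve edges. An \emph{induced minor} of a graph is obtained by deleting vertices and contracting edges, where parallel edges are merged.

\begin{thmx}[Theorem~\ref{thm: sp}]
\label{thm: B}
Suppose that $N$ is not an induced minor of $G$. Then $I_G$ has a quadratic Gr\"obner basis if and only if $G$ has no $K_4$ minor.
\end{thmx}

We fall short of a full answer to the question above, since we do not decide it for graphs that contain $N$ as an induced minor. If the leading terms are only required to be squarefree, we can treat all $K_4$-minor-free graphs, and more.

\begin{thmx}[Theorem~\ref{thm: tw}]
\label{thm: C}
If $G$ has treewidth at most three, then $I_G$ has a squarefree initial ideal. Hence $\Cut(G)$ has a regular unimodular triangulation.
\end{thmx}

Normality of these polytopes follows from work of Ohsugi \cite{Ohsugi10}. Theorem~\ref{thm: C} strengthens it to the existence of a triangulation.

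\section{Gr\"obner Bases for the Cut Ideal of an Apex Forest}
\label{sec: gb}

We write a monomial of degree $k$ in $R_G$ as a \emph{table} whose $k$ rows are cuts and whose columns are indexed by $E$. Two tables are \emph{compatible} if they have the same number of rows and the same column sums. As a vector space, $I_G$ is spanned by the differences of compatible tables. For $F\subseteq E$ we put $x(F)=\sum_{e\in F}x_e$.

Throughout this section, $o$ is a vertex of $G$ such that $G-o$ is a forest. We begin by turning $G$ into a tree.

\begin{definition}
Choose one edge from $o$ to each component of $G-o$. Together with $G-o$, these edges form a spanning tree. Every other edge is incident to $o$. We detach it from $o$ and give it a new endpoint, called a \emph{grounded leaf}. The result is a tree $\mathcal{T}$ with edge set $E$, which we root at $o$.

We write $e=(p,v)$ if $e$ joins the parent $p$ to its child $v$. A \emph{ground path} from a vertex $v$ is a path that descends from $v$ to a grounded leaf. It is empty if $v$ is itself grounded.
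\end{definition}

For $x\in\{0,1\}^E$, let $h_v(x)\in\{0,1\}$ be the parity of the sum of $x$ along the path from the root to $v$. The ground paths from the root are the fundamental cycles of the chosen spanning tree. So $x$ is a cut if and only if $h_v(x)=0$ for every grounded leaf $v$. It follows that
\begin{equation}
\label{eq: parity}
h_v(x)\equiv x(\pi)\pmod 2
\end{equation}
for every cut $x$ and every ground path $\pi$ from $v$.

Number the edges $e_1,\dots,e_n$ so that each edge comes after all edges between it and the root.

\begin{definition}
Let $v$ be a vertex of $\mathcal T$, and let $f_1,\dots,f_d$ be the edges of the path from the root to $v$, in this order. The total order $>_v$ on cuts compares the words
\begin{equation}
\label{eq: word}
(1-x_{f_d},\,\dots,\,1-x_{f_1},\,x_{e_1},\,\dots,\,x_{e_n})
\end{equation}
lexicographically.
\end{definition}

Thus $>_o$ is the lexicographic order. For an edge $e=(p,v)$ we have
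\begin{equation}
\label{eq: recursion}
x>_v x' \iff x_e<x'_e,\ \text{ or }\ x_e=x'_e \text{ and } x>_p x'.
\end{equation}

\begin{definition}
Let $x$ and $x'$ be cuts.
\begin{itemize}
\item[(i)] They are \emph{blocked at $v$} if they agree on all edges of some ground path from $v$.
\item[(ii)] The pair $(x,x')$ is an \emph{inversion} at $e=(p,v)$ if $x>_p x'$, $x_e=0$ and $x'_e=1$.
\item[(iii)] An inversion at $e=(p,v)$ is an \emph{obstruction} if $x$ and $x'$ are not blocked at $v$.
\end{itemize}
A table is \emph{reduced} if no two of its rows form an obstruction at any edge.
\end{definition}

By \eqref{eq: parity}, cuts that are blocked at $v$ have the same value of $h_v$. We will use the following consequence repeatedly:
\begin{equation}
\label{eq: star}
\begin{gathered}
\text{if two rows of a reduced table form an inversion at $(p,v)$,}\\
\text{then they are blocked at $v$ and have the same value of $h_v$.}
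\end{gathered}
\end{equation}

We now attach a binomial to each obstruction $(x,x')$ at $e=(p,v)$. Let $D$ consist of $e$ and of all edges $f$ below $v$ such that $x_f\ne x'_f$ while $x$ and $x'$ agree on the path between $v$ and $f$. Let $y$ and $y'$ arise from $x$ and $x'$ by exchanging their entries on $D$.

\begin{lemma}
The vectors $y$ and $y'$ are cuts, and $q_xq_{x'}-q_yq_{y'}\in I_G$.
\end{lemma}

\begin{proof}
Let $\pi$ be a ground path from the root. If $\pi$ avoids $e$, then it avoids $D$. Otherwise it continues after $e$ as a ground path from $v$. The cuts $x$ and $x'$ differ somewhere on this continuation, and only the first such edge lies in $D$. In both cases $|\pi\cap D|$ is even. The exchange changes every entry on $D$, so $y(\pi)$ and $y'(\pi)$ are even. Finally, $y+y'=x+x'$.
\end{proof}

\begin{definition}
\label{def: order}
Let $B_G$ be the set of the binomials $q_xq_{x'}-q_yq_{y'}$ attached to all obstructions.

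For $e_i=(p,v)$, let $\rho_i(x)$ be the integer whose binary digits are the letters of the word \eqref{eq: word} for the vertex $p$ that precede the letter $x_{e_i}$. It depends only on $x_{e_1},\dots,x_{e_{i-1}}$, and it determines these entries. Give $q_x$ the weight
\[
w_i(x)=(1-x_{e_i})\,\rho_i(x).
\]
Let $\prec$ be a term order that compares monomials first by degree and then by the weights $w_1,w_2,\dots,w_n$ in turn. Remaining ties are broken by any fixed term order.
\end{definition}

\begin{lemma}
\label{lem: lead}
The leading term of the binomial attached to an obstruction $(x,x')$ is $q_xq_{x'}$.
\end{lemma}

\begin{proof}
Let the obstruction be at $e_i=(p,v)$. All edges of $D$ have index at least $i$. So $y$ and $y'$ agree with $x$ and $x'$, respectively, on $e_1,\dots,e_{i-1}$, and the two monomials have the same weights $w_1,\dots,w_{i-1}$. Since $x>_p x'$ although $x_{e_i}<x'_{e_i}$, we have $\rho_i(x)>\rho_i(x')$. These two numbers are the $w_i$-weights of $q_xq_{x'}$ and of $q_yq_{y'}$.
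\end{proof}

The next lemma is the central step. It shows that a single pair of rows detects a constraint on the entire table. In polyhedral terms, it produces a tight parity inequality along a path, of the same kind as the cycle inequalities of \cite{BM}.

\begin{lemma}
\label{lem: tight}
Let $T$ be a nonempty reduced table and $v$ a vertex of $\mathcal T$. Let $a$ and $b$ be the largest and the smallest row of $T$ with respect to $>_v$, and suppose that they are blocked at $v$.
\begin{itemize}
\item[(1)] There are a ground path $\pi$ from $v$ and a vector $c\in\{0,1\}^\pi$ with $c(\pi)\equiv h_v(a)\pmod 2$ such that every row of $T$ differs from $c$ on at most one edge of $\pi$.
\item[(2)] No table compatible with $T$ has more rows $x$ with $h_v(x)\neq h_v(a)$ than $T$ has.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We use induction from the leaves towards the root. If $v$ is grounded, take the empty path. Otherwise let $e=(v,u)$ be the first edge of a ground path on which $a$ and $b$ agree. Then $a_e=b_e$, and $a$ and $b$ are blocked at $u$. In particular, $h_u(a)=h_u(b)$.

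Let $M$ be the set of rows $x$ of $T$ with $x_e\neq a_e$. Let $a'$ and $b'$ be the largest and the smallest row of $T$ with respect to $>_u$. We claim that $a'$ and $b'$ are blocked at $u$, and that $h_u$ takes the value $h_u(a)$ on $a'$ and on all rows in $M$. We locate $a'$ and $b'$ by \eqref{eq: recursion}.

{\sf Case 1:} $M=\emptyset$. Then $a'=a$ and $b'=b$, and the claim holds.

{\sf Case 2:} $M\neq\emptyset$ and $a_e=0$. For each $x\in M$, the pair $(a,x)$ is an inversion at $e$. By \eqref{eq: star}, $a$ and $x$ are blocked at $u$ and $h_u(x)=h_u(a)$. The claim follows since $a'=a$ and $b'\in M$.

{\sf Case 3:} $M\neq\emptyset$ and $a_e=1$. For each $x\in M$, the pair $(x,b)$ is an inversion at $e$. By \eqref{eq: star}, $x$ and $b$ are blocked at $u$ and $h_u(x)=h_u(b)=h_u(a)$. The claim follows since $a'\in M$ and $b'=b$.

By induction there are a ground path $\pi'$ from $u$ and a vector $c'$ with $c'(\pi')\equiv h_u(a)$, from which every row differs on at most one edge of $\pi'$. By \eqref{eq: parity}, a row in $M$ differs from $c'$ on an even number of edges, and hence on none. Let $\pi$ consist of $e$ and $\pi'$, and extend $c'$ to $c$ by setting $c_e=a_e$. Rows in $M$ differ from $c$ only on $e$. All other rows differ from $c$ on at most one edge, which lies in $\pi'$. Moreover, $c(\pi)\equiv a_e+h_u(a)\equiv h_v(a)$.

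(2) For a cut $x$, let $d(x)$ be the number of edges of $\pi$ on which $x$ differs from $c$. The function $d$ is affine in $x$, so its sum over the rows is the same for all tables compatible with $T$. By \eqref{eq: parity}, $d(x)$ is odd exactly when $h_v(x)\ne h_v(a)$. The sum is therefore an upper bound for the number of such rows in any compatible table. By (1), the table $T$ attains this bound.
\end{proof}

\begin{lemma}
\label{lem: unique}
Two compatible reduced tables are equal up to the order of their rows.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be such tables, each with its rows in lexicographically decreasing order. Suppose that they agree in the columns $e_1,\dots,e_{i-1}$ but not in the column $e=e_i=(p,v)$.

Corresponding rows have the same values of $\rho_i$ and of $h_p$. Sort the rows by decreasing $\rho_i$, keeping the present order among rows with equal $\rho_i$. This applies the same permutation to both tables. Afterwards the rows of each table are weakly decreasing with respect to $>_p$. Denote them by $T_1,\dots,T_k$ and $T'_1,\dots,T'_k$, and set
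\[
\Delta^+=\{r: (T_r)_e=0,\ (T'_r)_e=1\},\qquad
\Delta^-=\{r: (T_r)_e=1,\ (T'_r)_e=0\}.
\]
Both sets are nonempty, because the column sums agree. We have $h_v(T_r)\neq h_v(T'_r)$ exactly when $r$ lies in $\Delta=\Delta^+\cup\Delta^-$.

Let $r\in\Delta^+$ and $s\in\Delta^-$. If $r<s$, then $(T_r,T_s)$ is an inversion at $e$. If $s<r$, then $(T'_s,T'_r)$ is one. By \eqref{eq: star}, the rows $r$ and $s$ have the same value of $h_v$ in one of the two tables, and hence in both. As this holds for all such $r$ and $s$, there is an $\varepsilon\in\{0,1\}$ with
\begin{equation}
\label{eq: same}
h_v(T_r)=\varepsilon\quad\text{and}\quad h_v(T'_r)=1-\varepsilon\qquad\text{for all } r\in\Delta .
\end{equation}

After interchanging $T$ and $T'$ if necessary, we may assume that $r<s$ for some $r\in\Delta^+$ and $s\in\Delta^-$. Let $\alpha$ be the first row of $T$ with a $0$ in column $e$, and let $\beta$ be the last row with a $1$. Then $\alpha\le r<s\le\beta$. By \eqref{eq: recursion}, $T_\alpha$ and $T_\beta$ are the largest and the smallest row of $T$ with respect to $>_v$.

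Both $(T_\alpha,T_\beta)$ and $(T_\alpha,T_s)$ are inversions at $e$. By \eqref{eq: star}, the rows $T_\alpha$ and $T_\beta$ are blocked at $v$, and $h_v(T_\alpha)=h_v(T_s)=\varepsilon$. Lemma~\ref{lem: tight}(2) now says that $T'$ has at most as many rows with $h_v\ne\varepsilon$ as $T$. By \eqref{eq: same}, it has $|\Delta|>0$ more. This is a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm: A}.

\begin{theorem}
\label{thm: gb}
Let $G$ be an apex forest. Then $B_G$ is a Gr\"obner basis of $I_G$ with respect to $\prec$. Its leading terms are the squarefree quadratic monomials $q_xq_{x'}$ for which $(x,x')$ is an obstruction.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: lead}, a monomial is divisible by no leading term of $B_G$ exactly when its table is reduced. By Lemma~\ref{lem: unique}, distinct reduced monomials have distinct images under the map defining $I_G$. So no nonzero linear combination of them lies in $I_G$. Every element of $I_G$ therefore has remainder zero on division by $B_G$.
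\end{proof}

\subsection{Regular unimodular triangulations}
Since the leading terms are the minimal non-faces of the associated triangulation, we obtain a description of all its faces.

\begin{corollary}
If $G$ is an apex forest, then the sets of cuts that contain no obstruction are the faces of a regular unimodular flag triangulation of $\Cut(G)$.
\end{corollary}

\begin{example}
If $G$ is a cycle, then $\mathcal T$ is a path ending in a grounded leaf. Two cuts are blocked at $v$ exactly when they do not differ below $v$. So two cuts span an edge of the triangulation if and only if, on the edges where they differ, the entry $1$ alternates between them, except possibly at the last such edge. These are the even-sorted pairs of \cite{Ohsugi26}, which adapt the sorting relations of \cite[Chapter~14]{Sturmfels}. For the $4$-cycle, the initial ideal is generated by
\[
q_{0000}\,q_{1111},\qquad q_{1100}\,q_{0011},\qquad q_{1001}\,q_{0110},
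\]
and each of these monomials reduces to $q_{1010}\,q_{0101}$.
\end{example}

\section{The Cut Polytope of a Series-Parallel Graph}
\label{sec: sp}

To pass from apex forests to Theorem~\ref{thm: B} we use two known facts.

The first concerns gluing. Suppose that $G$ is the union of two induced subgraphs $G_1$ and $G_2$ that intersect in a vertex or in an edge. If $I_{G_1}$ and $I_{G_2}$ have quadratic Gr\"obner bases, then so does $I_G$ \cite[Theorem~2.1]{SS}.

The second is the decomposition of a $2$-connected graph into cycles, dipoles and $3$-connected graphs \cite{CE,Tutte}. Here a \emph{dipole} consists of two vertices joined by at least three parallel edges. If $G$ has no $K_4$ minor, then no $3$-connected piece occurs, and the decomposition has the following form.
\begin{itemize}
\item[-] The pieces are cycles of length at least three and dipoles. They are the nodes of a tree in which every edge joins a cycle to a dipole.
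\item[-] Adjacent pieces share one \emph{virtual} edge. The graph $G$ is obtained by gluing the pieces along the virtual edges and then deleting these edges. The remaining edges are called \emph{real}.
\item[-] If $s$ and $t$ are the vertices of a dipole, then the components of $G-\{s,t\}$ correspond to its virtual edges, and each component is adjacent to both $s$ and $t$. The vertices $s$ and $t$ are adjacent in $G$ exactly when the dipole has a real edge.
\end{itemize}
As $G$ is simple, a dipole has at most one real edge.

\begin{lemma}
\label{lem: structure}
Let $G$ be a $2$-connected graph with no $K_4$ minor, and suppose that no dipole in its decomposition has a real edge. Then $N$ is an induced minor of $G$, or there is an apex forest with the same edge set and the same cuts as $G$.
\end{lemma}

\begin{proof}
Suppose first that some cycle $C$ of the decomposition has at least three virtual edges, and select three of them. Contract all real edges of $C$. For each virtual edge of $C$ that was not selected, contract the part of $G$ attached along it to a point.

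Let $st$ be a selected edge. Its dipole has at least two further virtual edges. So at least two components of $G-\{s,t\}$ lie on the side of $st$ away from $C$. Contract two of them to single vertices and delete the others. Since $s$ and $t$ are not adjacent, this leaves exactly two paths of length two in place of $st$. Doing this for all three selected edges produces $N$.

Suppose now that every cycle has at most two virtual edges. If there is no dipole, then $G$ is a cycle, which is an apex forest. Otherwise we build a graph $G'$ from a vertex $o$ and one vertex $v_D$ for each dipole $D$.
\begin{itemize}
\item[-] For a cycle adjacent to two dipoles $D$ and $D'$, join $v_D$ to $v_{D'}$ by a path made of the real edges of the cycle.
\item[-] For a cycle adjacent to only one dipole $D$, join $v_D$ to $o$ in the same way.
\end{itemize}
Since the pieces form a tree, $G'-o$ is a forest.

A vector $x\in\{0,1\}^E$ is a cut of $G$ if and only if it extends to the virtual edges so as to give a cut of every piece. Indeed, a bipartition of $V$ restricts to the pieces. Conversely, bipartitions of the pieces that induce the same value on each virtual edge can be glued along the tree, after complementing some of them.

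The cuts of a dipole are the constant vectors, and the cuts of a cycle are the vectors of even weight. So $x$ is a cut of $G$ if and only if there are values $\sigma_D\in\{0,1\}$ with the following property: for every cycle, the sum of $x$ over its real edges is congruent modulo $2$ to the sum of the $\sigma_D$ over its adjacent dipoles. This is also the condition for $x$ to be a cut of $G'$, where $\sigma_D$ records whether $v_D$ is separated from $o$.
\end{proof}

\begin{theorem}
\label{thm: sp}
Suppose that $N$ is not an induced minor of $G$. The following are equivalent:
\begin{itemize}
\item[(1)] $G$ has no $K_4$ minor;
\item[(2)] $I_G$ has a quadratic Gr\"obner basis;
\item[(3)] $\Cut(G)$ has a regular unimodular flag triangulation.
\end{itemize}
\end{theorem}

\begin{proof}
A table with two equal rows and no others is compatible only with itself. So no square $q_x^2$ is a leading term, and (2) is equivalent to (3). Condition (2) implies (1) by \cite{Engstrom}.

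We prove that (1) implies (2) by induction on $|V|$. If $G$ is a single edge, then $I_G=0$.Suppose that $G$ has a cut vertex, or that it is $2$-connected and some dipole has a real edge. Then $G$ is glued from two smaller connected induced subgraphs along a vertex or an edge. These subgraphs have no $K_4$ minor and no induced minor $N$. We conclude by induction and \cite[Theorem~2.1]{SS}.

In the remaining case, Lemma~\ref{lem: structure} shows that $I_G$ is the cut ideal of an apex forest, and Theorem~\ref{thm: gb} applies.
\end{proof}

The graph $N$ has nine vertices, a cycle space of dimension four, and a cycle of length six. This gives the following corollary. Its last case extends Shibata's theorem \cite{Shibata} from $C_5$ to $C_6$.

\begin{corollary}
Let $G$ be a graph with no $K_4$ minor. Then $I_G$ has a quadratic Gr\"obner basis if $|V|\le 8$, or if $|E|\le |V|+2$, or if $G$ has no $C_6$ minor.
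\end{corollary}

\section{The Cut Polytope of a Graph of Treewidth Three}
\label{sec: tw}

We now drop the flag condition. Ohsugi \cite{Ohsugi10} showed that normality of $\Cut(G)$ survives the deletion of an edge, by using the cycle inequalities to restore the missing coordinate. We adapt his argument to initial ideals. For this the deleted edge has to be chosen with care.

We use the following three results. Here normality refers to the lattice generated by the vectors $(x,1)$, where $x$ is a cut.
\begin{itemize}
\item[(a)] If $G$ has no $K_5$ minor, then $\Cut(G)$ is defined by $0\le x_e\le 1$ for $e\in E$ together with the inequalities
\[
x(F)-x(C\setminus F)\le |F|-1,
\]
where $C$ is a cycle and $F\subseteq C$ has odd cardinality \cite{BM}.
\item[(b)] If $G$ has no $K_5$ minor and no induced cycle of length at least five, then every reverse lexicographic initial ideal of $I_G$ is squarefree \cite{Sullivant}, \cite[Theorem~1.3]{SS}.
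\item[(c)] If a homogeneous toric ideal has a squarefree initial ideal, then its semigroup is normal \cite[Proposition~13.15]{Sturmfels}.
\end{itemize}

\begin{proposition}
\label{prop: delete}
Let $G$ be a graph with no $K_5$ minor, and let $e$ be an edge that lies in a triangle. If $I_G$ has a squarefree initial ideal, then so does $I_{G-e}$.
\end{proposition}

\begin{proof}
Since $G-e$ is connected, forgetting the coordinate $e$ is a bijection from the cuts of $G$ to those of $G-e$. We regard both ideals as ideals of $R_G$. Let $\prec$ be a term order for which the initial ideal of $I_G$ is squarefree. Let $\prec'$ compare tables first by their number of rows, then by the sum of column $e$, and then by $\prec$.

Recall that a monomial is \emph{standard} if it lies outside the initial ideal. A monomial ideal is squarefree if and only if all powers of standard monomials are standard. So let $m$ be a monomial of degree $k\geq1$ that is standard for $I_{G-e}$ and $\prec'$. Let $b\in\mathbb Z^E$ be its vector of column sums. Let $\beta$ be the least real number such that the vector $b'$, obtained from $b$ by replacing $b_e$ with $\beta$, lies in $k\Cut(G)$.

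We claim that $\beta=b_e$. Let $f$ and $g$ be the other two edges of a triangle through $e$. The inequality $x_e\ge0$ is implied by the cycle inequalities $x_e\geq x_f-x_g$ and $x_e\ge x_g-x_f$. By (a), the value $\beta$ is therefore attained on a cycle inequality. That is,
\[
\beta=b(F)-b\big(C\setminus(F\cup\{e\})\big)-(|F|-1)k
\]
for some cycle $C$ through $e$ and some $F\subseteq C\setminus\{e\}$ of odd cardinality. Since $|F|-1$ and $b(C)$ are even, $\beta$ is an integer congruent to $b_e$ modulo $2$.

Write $e=st$. The vector $\delta(\{s\})+\delta(\{t\})-\delta(\{s,t\})-\delta(\emptyset)$ is twice the unit vector of $e$. Hence $(b',k)$ lies in the lattice generated by the vectors $(x,1)$. By (c), $b'$ is a sum of $k$ cuts of $G$. The corresponding monomial is congruent to $m$ modulo $I_{G-e}$. If $\beta<b_e$, it is smaller than $m$ with respect to $\prec'$, which is impossible. This proves the claim.

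On tables that are compatible for $G$, the orders $\prec$ and $\prec'$ agree. So $m$ is standard for $I_G$ and $\prec$, and hence so is $m^j$ for every $j\geq 1$. Let $m'\neq m^j$ be a monomial congruent to $m^j$ modulo $I_{G-e}$. By the definition of $\beta$, the sum of column $e$ in $m'$ is at least $j\beta=jb_e$. If it is larger, then $m^j\prec' m'$. If it is equal, then $m'$ and $m^j$ are compatible for $G$, and again $m^j\prec' m'$. Thus $m^j$ is standard for $I_{G-e}$ and $\prec'$.
\end{proof}

\begin{theorem}
\label{thm: tw}
If $G$ has treewidth at most three, then $I_G$ has a squarefree initial ideal, and $\Cut(G)$ has a regular unimodular triangulation. In particular, this holds for every graph with no $K_4$ minor.
\end{theorem}

\begin{proof}
Process the vertices of $G$ in some order. When $v$ is processed, add all missing edges between those of its current neighbors that come later in the order. Since $G$ has treewidth at most three, the order can be chosen so that there are always at most three such neighbors.

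Adding the edges one at a time gives a sequence of graphs $G=G_0\subset G_1\subset\dots\subset G_r$. The last one is chordal of treewidth at most three, so none of them has a $K_5$ minor. Each new edge forms a triangle with the vertex being processed. By (b), the ideal $I_{G_r}$ has a squarefree initial ideal. Applying Proposition~\ref{prop: delete} to $G_r,G_{r-1},\dots,G_1$ in turn shows that $I_G$ has one too.

For the last statement, note that graphs with no $K_4$ minor have treewidth at most two.
\end{proof}

\section{Open problems}

The proof of Lemma~\ref{lem: tight} relies on all grounded leaves being copies of one vertex. This is what allows a single parity $h_v$ to control every ground path from $v$. It fails for $N$, which is now the unique smallest undecided graph.

\begin{problem}
Does $I_N$ have a quadratic Gr\"obner basis? More generally, decide this for the graphs obtained from a cycle by replacing each edge with two paths of length two.
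\end{problem}

We have no control over the degrees of the Gr\"obner bases given by Theorem~\ref{thm: tw}.

\begin{problem}
Is there a constant $d$ such that the cut ideal of every $K_4$-minor-free graph has a squarefree initial ideal generated in degree at most $d$?
\end{problem}

Finally, Sturmfels and Sullivant \cite{SS} conjectured that $\Cut(G)$ is normal whenever $G$ has no $K_5$ minor. In view of Theorem~\ref{thm: tw}, one may ask how far the stronger property extends.

\begin{problem}
Determine which $K_5$-minor-free graphs have a cut polytope with a regular unimodular triangulation.
\end{problem}

\end{document}
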